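\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Poisson Brackets and Double Covers in Lie Graph Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B63, 20F28, 20J06, 57M07}

\begin{abstract}
Kontsevich's Lie graph complex, with leaves allowed, computes the rational homology of groups $\Gamma_{n,s}$ which generalize $\Out(F_n)$ and $\Aut(F_n)$. Gluing rank one classes according to a graph produces many candidates for nonzero homology, among them the Morita classes, but few candidates are known to be nonzero. We show that the rank one classes obey the identities of the Poisson bracket and of the higher Nambu brackets. We then prove that every tree whose vertices have a common odd valence gives a nonzero class, and that so does every trivalent graph with exactly one cycle, unless that cycle is a single edge.

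The second family is detected by cocycles built from the homology of double covers. These cocycles map the span of the family onto the space of invariant tensors of $\mathfrak{sl}_2$. As a result we find nonzero homology of $\Out(F_n)$ in degrees $n-2$ and $n-1$, with explicit irreducible coefficients, for every $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{K1} and \cite{K2}, Kontsevich attached a graph complex to each of the commutative, associative and Lie operads. The rank $n$ part of the Lie complex computes the rational homology of $\Out(F_n)$. If the graphs are given $s$ labelled leaves, it computes the homology of the group $\Gamma_{n,s}$ of self-equivalences of a rank $n$ graph fixing $s$ points \cite{CKV}. Conant and Vogtmann \cite{CV1} defined a bracket and a cobracket on graph complexes, in the hope of learning about the size of the homology, and showed that both operations vanish on homology. This paper concerns a different bracket, which is defined on the homology of the Lie complex and whose iterates we can prove to be nonzero.

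The homology of $\Gamma_{n,s}$ was computed for $n\leq 2$ by Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV}. In rank one, there is a basic class $\alpha\in H_m(\Gamma_{1,m+1})$ for each even $m\geq 2$. Placing $\alpha$ at each vertex of an $(m+1)$-valent graph $G$ and gluing along the edges produces a class $\mu(G)$. When $G$ has no leaves these are the generalized Morita classes of \cite{CV2}, and Morita's own classes \cite{Morita} come from graphs with two vertices. The difficulty is to decide whether $\mu(G)$ is zero. Kupers, Miller and Patzt have recently shown that Morita's classes are not (see \cite{GVW}). In \cite{CHKV} it is shown that $H_i(\Gamma_{n,s})\neq0$ when $i$ is an even multiple of $n$ and $s$ is large, and there are computer calculations for small $n$ and $s$ (\cite{BW}, \cite{GVW}). We know of no earlier nonvanishing theorem in which arbitrarily many copies of $\alpha$ are glued directly to one another.

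We first show that $\alpha$ behaves like the Jacobian determinant of $m$ functions of $m$ variables. It satisfies the Leibniz rule and the Filippov identity, so that for $m=2$ it is a Poisson bracket (Theorem~\ref{identities}). In particular, for trivalent graphs $\mu$ satisfies the IHX relation, and so is defined on the spaces of diagrams which occur in the theory of finite type invariants \cite{BN}. In the other direction, any linear relation among the classes of trees must be an identity of the Jacobian determinant. It follows that $\mu(G)\neq0$ for every tree $G$ and every $m$ (Theorem~\ref{trees}).

Our main result is that $\mu(G)\neq 0$ for every trivalent graph with exactly one cycle, provided that the cycle has more than one edge (Theorem~\ref{oneloop}). These classes lie in $H_{2n-2}(\Gamma_{n,n-1})$, and their span maps onto the space of invariant multilinear forms in $n-1$ variables on $\mathfrak{sl}_2$. Its dimension is therefore at least a constant times $3^n/n^{3/2}$. Writing $H=H_1(F_n;\Q)$, we deduce that
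$$H_{n-1}(\Out(F_n);\mathbb S_\lambda H)\neq 0$$
for $n\geq3$ and every Young diagram $\lambda$ with $n-1$ boxes in three columns, possibly empty, whose lengths have the same parity. Trees give a similar family in degree $n-2$ (Theorem~\ref{twisted}).

The cocycle we use for trees is the top exterior power of an Abel--Jacobi cocycle. Powers of cocycles of this kind were studied for $\Aut(F_n)$ by Kawazumi \cite{Kawazumi}, and the construction imitates the description of the double ramification cycle as a pullback from the universal Jacobian \cite{Hain}. This cocycle has degree $2n$ when $m=2$, which is too large by $2$ to detect a graph with a cycle. The new step is to replace the homology of the graph by the anti-invariant homology of a double cover, which has rank $n-1$, and then to sum over all double covers. The action on this homology is one of the representations studied by Grunewald and Lubotzky \cite{GL}.

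The method stops at one cycle. It does not decide whether the generalized Morita classes of graphs without leaves are nonzero, and it gives no new class for $\Out(F_n)$ with trivial coefficients.

\section{Classes attached to graphs}

In this section we recall the groups $\Gamma_{n,s}$ and the classes $\mu(G)$, following \cite{CHKV}. Homology has rational coefficients unless others are shown.

Let $X$ be a finite connected graph of rank $n$ with a set $L=\{1,\ldots,s\}$ of labelled leaves. Then $\Gamma_{n,s}$ is the group of self-homotopy equivalences of $X$ fixing $L$, up to homotopy fixing $L$. A different choice of $X$ gives a group which is identified with this one up to an inner automorphism, so $H_*(\Gamma_{n,s})$ does not depend on $X$. The symmetric group $\Sigma_s$ acts on it by relabelling. Forgetting a leaf gives a map $\Gamma_{n,s}\to\Gamma_{n,s-1}$. Gluing graphs along pairs of leaves gives homomorphisms from products of these groups to another such group, and the induced maps on homology are called \emph{assembly maps}.

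If $g_1,\ldots,g_N$ are commuting elements of a group, their \emph{abelian cycle} is the homology class
$$[g_1,\ldots,g_N]=\sum_{\pi\in\Sigma_N}\sgn(\pi)\,(g_{\pi(1)}|\cdots|g_{\pi(N)}).$$
It is alternating and multilinear in elements of any one abelian subgroup.

\begin{definition}
Fix an even integer $m\geq2$. An \emph{$m$-graph} is a finite connected graph $G$ with labelled leaves, whose other vertices are each declared \emph{round} or \emph{plain}. A round vertex has valence $m+1$, and its half-edges are ordered $h_0,\ldots,h_m$ up to even permutations. A \emph{trivalent graph} is a $2$-graph with no plain vertices.
\end{definition}

Form a graph $X_G$ by attaching an oriented circle $c_v$ to $G$ at each round vertex $v$. If $G$ has $a$ round vertices and first Betti number $\ell$, then $X_G$ has rank $n=a+\ell$. For a half-edge $h$ of $G$ at $v$, let $\tau_h$ be the self-equivalence of $X_G$ which sends $h$, traversed towards $v$, to $h$ followed by $c_v$, and which is the identity elsewhere. These \emph{twists} commute. The product of the $m+1$ twists at $v$ is trivial, as one sees by rotating $c_v$ once.

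\begin{definition}
The class $\mu(G)\in H_{ma}(\Gamma_{n,s})$ is the abelian cycle of the twists $\tau_{h_1},\ldots,\tau_{h_m}$, taken at every round vertex of $G$.
\end{definition}

Since $m$ is even, the order of the vertices and the directions of the circles do not matter. By the relation among the twists at $v$, an odd permutation of $h_0,\ldots,h_m$ changes the sign of $\mu(G)$. A single round vertex gives the class $\alpha$, and a single plain vertex gives the generator of $H_0(\Gamma_{0,s})$. Gluing $m$-graphs corresponds to assembling their classes.

\begin{lemma}\label{forget}
If a leaf of $G$ is adjacent to a round vertex, then forgetting that leaf sends $\mu(G)$ to zero. If an edge of $G$ joins a round vertex to itself, then $\mu(G)=0$.
\end{lemma}

\begin{proof}
In the first case we may assume that the twist on the edge leading to the leaf is one of those used to define $\mu(G)$. It becomes trivial once the leaf is free to move. In the second case, reversing the edge is an element of $\Gamma_{n,s}$ which exchanges two half-edges at the vertex. Conjugation by it takes $\mu(G)$ to $-\mu(G)$.
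\end{proof}

\section{Some homological algebra}

All of our cocycles come from one construction. Let $\Gamma$ be a group and let
$$0\to U\to E\to K\to 0$$
be an exact sequence of finite dimensional rational representations of $\Gamma$. Assume that $\Gamma$ acts trivially on $K$ and preserves a lattice in $U$, with basis $u_1,\ldots,u_r$. Let $W=\Q^m$, with basis $e_1,\ldots,e_m$, and put $N=mr$. Because $m$ is even, the generator
$$\bigwedge_{i=1}^r\big((u_i\otimes e_1)\wedge\cdots\wedge(u_i\otimes e_m)\big)$$
of $\Lambda^N(U\otimes W)$ is the same for every basis of the lattice. It identifies $\Lambda^N(U\otimes W)$ with the trivial module $\Q$.

Given $k\in K\otimes W$, choose a lift $z\in E\otimes W$ and set $\theta(g)=gz-z$. This is a $1$-cocycle with values in $U\otimes W$. Its class does not depend on the lift, and is linear in $k$.

\begin{definition}
The \emph{volume class} $\Vol_k\in H^N(\Gamma;\Q)$ is the cup power $\theta^N/N!$, formed using the wedge product. It is represented by
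\begin{equation}\label{cocycle}
(g_1|\cdots|g_N)\mapsto\frac1{N!}\,\theta(g_1)\wedge g_1\theta(g_2)\wedge\cdots\wedge g_1\cdots g_{N-1}\theta(g_N).
\end{equation}
\end{definition}

\begin{lemma}\label{evaluate}
Let $g_1,\ldots,g_N\in\Gamma$ commute.
\begin{itemize}
\item[1.] If $\theta(g_i)=0$ for some $i$, then $\langle\Vol_k,[g_1,\ldots,g_N]\rangle=0$.
\item[2.] If every $g_i$ fixes every $\theta(g_j)$, then
$$\langle\Vol_k,[g_1,\ldots,g_N]\rangle=\theta(g_1)\wedge\cdots\wedge\theta(g_N).$$
\end{itemize}
\end{lemma}

\begin{proof}
Apply (\ref{cocycle}) to the $N!$ signed terms of the abelian cycle. In the first case each value has a zero factor. In the second case each is $1/N!$ times the stated wedge product.
\end{proof}

We will also need the standard relation between $\Gamma_{n,s}$ and $\Out(F_n)$ (compare \cite{CHKV}). Recall that $H=H_1(F_n;\Q)$.

\begin{lemma}\label{split}
For $n\geq2$ there is an isomorphism
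$$H_d(\Gamma_{n,s})\cong\bigoplus_{I\subseteq L}H_{d-|I|}(\Out(F_n);H^{\otimes I}).$$
Forgetting the leaf $j$ is the projection to the summands with $j\notin I$. On the summand $I=L$, the group $\Sigma_s$ acts by permuting the tensor factors and multiplying by the sign.
\end{lemma}

\begin{proof}
The space $B\Gamma_{n,s}$ is the $s$-fold fiber product of $B\Aut(F_n)$ over $B\Out(F_n)$. Let $C$ be the chain complex of the fiber $BF_n$, viewed in the derived category of $\Q[\Out(F_n)]$-modules. Then $H_*(\Gamma_{n,s})=H_*(\Out(F_n);C^{\otimes s})$, and forgetting a leaf applies the augmentation $C\to\Q$ to one factor.

The obstruction to splitting the augmentation lies in $H^2(\Out(F_n);H)$. It vanishes on $\Aut(F_n)$, over which the fibration has a section. Since $\chi(F_n)\neq0$, the Becker--Gottlieb transfer shows that pulling back to $\Aut(F_n)$ is injective on cohomology with any rational coefficient module \cite[Lemma 5.7]{RW}. Hence $C\cong\Q\oplus H[1]$, with $H$ placed in degree $1$. Now expand $C^{\otimes s}$. The sign comes from the Koszul rule.
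\end{proof}

\section{Trees}

For $s\geq1$, the group $\Gamma_{n,s}$ acts on the exact sequence
$$0\to H_1(X)\to H_1(X,L)\to\tilde H_0(L)\to0,$$
trivially on the last term. An element of $\tilde H_0(L)\otimes W$ is a tuple $k=(k_1,\ldots,k_s)$ of vectors in $W$ with sum zero. We choose the sign of the boundary map so that a lift of $k$ is a $W$-valued flow on $X$ in which $k_j$ enters at the leaf $j$. The last section gives classes $\Vol_k\in H^{mn}(\Gamma_{n,s})$.

\begin{definition}
The \emph{symbol} of $x\in H_{mn}(\Gamma_{n,s})$ is the polynomial function $k\mapsto\langle\Vol_k,x\rangle$.
\end{definition}

The symbol is $\Sigma_s$-equivariant. Forgetting the leaf $j$ has the effect of setting $k_j=0$.

Suppose that the $m$-graph $G$ is a tree. Then there is a unique flow $z$ lifting $k$ which is supported on $G\subset X_G$. For a half-edge $h$ at $v$, let $p_h\in W$ be the flow into $v$ along $h$. It is the sum of the $k_j$ over the leaves which are reached from $v$ through $h$.

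\begin{theorem}\label{trees}
If $G$ is a tree with no unlabelled vertices of valence one, then the symbol of $\mu(G)$ is
$$P_G(k)=\prod_{v\text{ round}}\det(p_{h_1},\ldots,p_{h_m}),$$
and $\mu(G)\neq0$.
\end{theorem}

\begin{proof}
The circles $c_v$ are a basis of $H_1(X_G;\Z)$, and every twist fixes them. For $h$ at $v$ we have
$$\theta(\tau_h)=\tau_hz-z=c_v\otimes p_h.$$
The formula now follows from Lemma~\ref{evaluate}.

At each round vertex, the half-edges $h_0,\ldots,h_m$ partition the leaves into $m+1$ nonempty sets. Thus $p_{h_1},\ldots,p_{h_m}$ can be given arbitrary values, subject to $\sum k_j=0$. Each factor of $P_G$ is therefore a nonzero polynomial.
\end{proof}

\section{Product and bracket}

The \emph{Nambu bracket} on $\Q[x_1,\ldots,x_m]$ is
$$\{f_1,\ldots,f_m\}=\det(\partial f_i/\partial x_j).$$
It is alternating, it is a derivation in each variable, and it satisfies the Filippov identity (\cite{Filippov}, \cite{Takhtajan})
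$$\{f_1,\ldots,f_{m-1},\{g_1,\ldots,g_m\}\}=\sum_{i=1}^m\{g_1,\ldots,\{f_1,\ldots,f_{m-1},g_i\},\ldots,g_m\}.$$
For $m=2$ these are the axioms of a Poisson bracket.

Let $G$ be a tree, rooted at the leaf $s$. Order the half-edges at each round vertex, within the given class of orderings, so that $h_0$ points to the root. Reading each round vertex as a bracket and each plain vertex as a product, we obtain a multilinear differential operator $D_G(f_1,\ldots,f_{s-1})$. If $k_j$ stands for the gradient acting on $f_j$, then by the product rule the gradient of the expression attached to $h_i$ is $p_{h_i}$. Hence
\begin{equation}\label{operator}
D_G=P_G(k_1,\ldots,k_{s-1}),
\end{equation}
where we have eliminated $k_s$. In particular, a linear combination of the $D_G$ vanishes if and only if the same combination of the $P_G$ does.

\begin{proposition}\label{injective}
For $n\leq2$ the symbol is injective on $H_{mn}(\Gamma_{n,s})$.
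\end{proposition}

\begin{proof}
The case $n=0$ is clear. For $n=1$ we have $\Gamma_{1,s}=\Z^{s-1}\rtimes\Z/2$, where $\Z/2$ acts by $-1$ \cite{CHKV}. Thus $H_m(\Gamma_{1,s})=\Lambda^m\Q^{s-1}$. The cocycle $\theta$ identifies $\Q^{s-1}$ with the dual of $\tilde H_0(L)$. By Lemma~\ref{evaluate}, the symbol identifies $H_m(\Gamma_{1,s})$ with the alternating $m$-forms on $\tilde H_0(L)$.

For $n=2$ we apply Lemma~\ref{split}. The group $\Out(F_2)=GL_2(\Z)$ is virtually free, so only summands with $|I|=2m$ or $|I|=2m-1$ can contribute. The latter vanish, since the central element $-1$ acts by $-1$ on the coefficients. As $SL_2(\Z)$ is Zariski dense in $SL_2$, the space $H_0(GL_2(\Z);H^{\otimes2m})$ is the multiplicity space of $(\det H)^{\otimes m}$ in $H^{\otimes 2m}$. By Schur--Weyl duality it is an irreducible $\Sigma_{2m}$-module.

If $s=2m$ this is the only summand. The symbol is nonzero on it, by Theorem~\ref{trees} applied to two round vertices joined by an edge, and so it is injective. For general $s$, a nonzero class has a nonzero component for some $I$. Forgetting the leaves outside $I$ reduces us to the case $s=2m$.
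\end{proof}

\begin{theorem}\label{identities}
Consider a linear combination $\sum c_iG_i$ of trees with $s$ leaves and $n$ round vertices. If $\sum c_i\mu(G_i)=0$, then $\sum c_iD_{G_i}=0$. The converse holds for $n\leq2$. In particular, under assembly $\alpha$ satisfies the Filippov identity, and it is a derivation in each variable of the product given by $H_0(\Gamma_{0,3})$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{trees}, formula (\ref{operator}) and Proposition~\ref{injective}. The terms of the Leibniz rule contain one bracket each, and those of the Filippov identity contain two.
\end{proof}

\begin{corollary}
On trivalent graphs of any rank, with or without leaves, $\mu$ satisfies the antisymmetry and IHX relations.
\end{corollary}

\begin{proof}
We have already noted antisymmetry. An IHX relation is obtained by assembling the Jacobi identity in $H_4(\Gamma_{2,4})$ with the classes at the remaining vertices.
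\end{proof}

\section{Graphs with one cycle}

From now on $m=2$. A trivalent graph with exactly one cycle and $s$ leaves has $s$ round vertices. Its class therefore lies in $H_{2n-2}(\Gamma_{n,s})$, where $n=s+1$. In this section we construct cohomology classes in that degree.

Let $s\geq1$. An element $\xi\in H^1(X,L;\Z/2)$ determines a local system $\Z_\xi$ on $X$ with infinite cyclic fibers, together with a generator of the fiber over each leaf. These data are unique up to a unique isomorphism. The stabilizer $\Gamma_\xi\subset\Gamma_{n,s}$ of $\xi$, which has finite index, thus acts on the homology of $(X,L)$ with coefficients in $\Z_\xi$ and in $\Q_\xi=\Z_\xi\otimes\Q$.

Let $S$ be the set of those $\xi$ whose image in $H^1(X;\Z/2)$ is nonzero. For $\xi\in S$ we have $H_0(X;\Q_\xi)=0$, so there is an exact sequence
$$0\to H_1(X;\Q_\xi)\to H_1(X,L;\Q_\xi)\to\Q^L\to0.$$
The first term is the anti-invariant homology of the double cover defined by $\xi$. It has dimension $n-1$ and contains the invariant lattice $H_1(X;\Z_\xi)$. The action on the last term is trivial. So each $k=(k_1,\ldots,k_s)\in W^s$, now with no condition on the sum, gives a volume class $\Vol_k^\xi\in H^{2n-2}(\Gamma_\xi)$. The construction is natural, so conjugation by $g\in\Gamma_{n,s}$ carries $\Vol_k^\xi$ to $\Vol_k^{g\xi}$.

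\begin{definition}
The \emph{Prym class} $\Pi_k\in H^{2n-2}(\Gamma_{n,s})$ is the sum of the transfers of the classes $\Vol^\xi_k$, taken over one $\xi$ from each orbit of $\Gamma_{n,s}$ on $S$.
\end{definition}

Let $\Gamma'$ be the normal subgroup which acts trivially on $H^1(X,L;\Z/2)$. By the double coset formula,
\begin{equation}\label{restrict}
\Pi_k|_{\Gamma'}=\sum_{\xi\in S}\Vol_k^\xi|_{\Gamma'}.
\end{equation}

Now let $G$ be a trivalent graph with exactly one cycle, and let $v_1,\ldots,v_r$ be the vertices on the cycle, in order. From $v_i$ hangs a rooted tree $T_i$, which may consist of a single leaf. Let $q_i$ be the sum of the $k_j$ over the leaves of $T_i$, and let $P_i$ be the polynomial (\ref{operator}) of $T_i$ in these $k_j$. For a single leaf, $P_i=1$. Define a symmetric $r\times r$ matrix $M$ by
$$M_{ii}=0,\qquad M_{ij}=M_{ji}=\det(q_i,q_j)\quad(i<j),$$
and put
$$Q_G(k)=2^{-r}\prod_{i=1}^r\Big(P_i(k)\sum_{j=1}^rM_{ij}\Big).$$
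To fix signs, we take $h_1$ at $v_i$ to be the half-edge arriving from $v_{i-1}$, and $h_2$ to be the one arriving from $T_i$.

\begin{proposition}\label{prym}
$$\langle\Pi_k,\mu(G)\rangle=\frac12\sum_{\epsilon\in\{\pm1\}^s}Q_G(\epsilon_1k_1,\ldots,\epsilon_sk_s).$$
\end{proposition}

\begin{proof}
The squares of the $2s$ twists defining $\mu(G)$ lie in $\Gamma'$, and their abelian cycle $y$ maps to $2^{2s}\mu(G)$. By (\ref{restrict}), we must compute $\langle\Vol_k^\xi,y\rangle$ for each $\xi\in S$. There are two cases.

\medskip
{\bf Case 1}. $\xi$ is nonzero on some circle $c_v$.

For $h$ at $v$, the map $\tau_h^2$ extends $h$ twice around $c_v$. The two passes have opposite coefficients in $\Q_\xi$, so $\tau_h^2$ acts as the identity on twisted cellular chains. Thus $\theta(\tau_h^2)=0$, and the contribution is zero by Lemma~\ref{evaluate}.

\medskip
{\bf Case 2}. $\xi$ vanishes on all of the circles $c_v$.

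Then $\xi$ is nonzero on the cycle of $G$, so $H_*(G;\Q_\xi)=0$. It follows that the $c_v$ are a basis of $H_1(X_G;\Z_\xi)$, and that $k$ has a unique lift to a twisted flow supported on $G$. Writing $p_h$ for this flow into $v$ along $h$, we have $\theta(\tau_h^2)=2c_v\otimes p_h$. Lemma~\ref{evaluate} gives
$$\langle\Vol_k^\xi,y\rangle=2^{2s}\prod_v\det(p_{h_1},p_{h_2}).$$

First take the $\xi$ represented by the cochain supported on the edge from $v_r$ to $v_1$. On $T_i$ the flow is untwisted, so the vertices of $T_i$ contribute $P_i$ and the flow from $T_i$ into $v_i$ is $q_i$. Let $p_{i-1}$ be the flow arriving at $v_i$ along the cycle, and $p_i$ the flow leaving it. Then $p_i=p_{i-1}+q_i$, and the twisting says that $p_0=-p_r$. Hence
$$p_{i-1}=\tfrac12(q_1+\cdots+q_{i-1}-q_i-\cdots-q_r),$$
so that $\det(p_{i-1},q_i)=\frac12\sum_jM_{ij}$. The product over all vertices is $Q_G(k)$.

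The other $\xi$ in this case are obtained by multiplying the generators at the leaves by signs $\epsilon_j$, which replaces $k_j$ by $\epsilon_jk_j$. Two choices of signs give the same $\xi$ exactly when they are equal or opposite. This accounts for the factor $\frac12$.
\end{proof}

The sum over signs has a simple meaning. Let $\s$ be the space of quadratic forms in $x_1,x_2$. Under the Poisson bracket it is a Lie algebra isomorphic to $\mathfrak{sl}_2$. A polynomial which is homogeneous of degree $2$ in each of $k_1,\ldots,k_s$ is the same thing as a multilinear form on $\s$: let $k_j$ act as the gradient on the $j$th argument.

In particular, the permanent $\per M$ has degree $2$ in each $q_i$, so it defines a multilinear form $w_r$ in $r$ variables on $\s$. Since $\per M$ is built from determinants, $w_r$ is invariant.

\begin{lemma}\label{form}
The polynomial $\langle\Pi_k,\mu(G)\rangle$ has degree $2$ in each $k_j$. The corresponding multilinear form is
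$$(f_1,\ldots,f_s)\mapsto 2^{s-1-r}\,w_r(F_1,\ldots,F_r),$$
where $F_i\in\s$ is the iterated Poisson bracket of the $f_j$ given by the tree $T_i$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prym}, the polynomial is $2^{s-1}$ times the part of $Q_G$ which is even in each $k_j$. Now $Q_G$ is a product of $s$ determinants, so it has total degree $2s$. The determinant at the vertex next to the leaf $j$ vanishes when $k_j=0$, so every monomial of $Q_G$ has positive degree in every $k_j$. The even part is therefore the part of degree exactly $2$ in each $k_j$.

If $T_i$ has $s_i$ leaves, then $P_i$ has degree $2s_i-2$. So the only terms of $\prod_i\sum_jM_{ij}$ which contribute are those of degree $2$ in each $q_i$. The terms are $\prod_iM_{i\pi(i)}$, where $\pi$ is a map from $\{1,\ldots,r\}$ to itself, and such a term has degree $1+|\pi^{-1}(i)|$ in $q_i$. Thus $\pi$ must be a permutation, and the contributing terms add up to $\per M$.

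Finally, apply $\per M\cdot\prod_iP_i$ to quadratic forms $f_1,\ldots,f_s$ and evaluate at the origin. Only its part of degree $2$ in each $k_j$ contributes. By (\ref{operator}), $P_i$ produces $F_i$, and $q_i$ acts as the gradient on $F_i$.
\end{proof}

\begin{theorem}\label{oneloop}
Let $G$ be a trivalent graph with exactly one cycle. Then $\mu(G)\neq0$ if and only if the cycle has at least two edges.
\end{theorem}

\begin{proof}
If $r=1$, the class vanishes by Lemma~\ref{forget}. Suppose $r\geq2$. Taking $q_i=(1,i)$ gives $M_{ij}=|i-j|$, and this matrix has positive permanent. Thus $w_r\neq0$. Since $[\s,\s]=\s$, the values of each $F_i$ span $\s$. The $F_i$ involve disjoint sets of variables, so the form in Lemma~\ref{form} is nonzero.
\end{proof}

\noindent{\bf Remark}.
If $G$ has first Betti number $\ell$, a nontrivial rank one local system on $G$ has first homology of dimension $\ell-1$. This is why the argument does not extend to $\ell\geq2$.

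\section{Homology with coefficients}

In this section we find the representations of $\Sigma_s$ which are detected by $\mathfrak{sl}_2$, and pass to $\Out(F_n)$.

Call a partition $\nu=(\nu_1,\nu_2,\nu_3)$ \emph{admissible} if its three parts, which may be zero, have the same parity. Let $\mathcal I_s$ be the space of invariant multilinear forms in $s$ variables on $\s$. By the invariant theory of $SO_3$ (see \cite{GW}), $\mathcal I_s$ is the sum of the irreducible $\Sigma_s$-modules $[\nu]$, one for each admissible partition $\nu$ of $s$. Its dimension is the Riordan number, which is asymptotic to a positive constant times $3^s/s^{3/2}$.

Normalize the invariant bilinear form on $\s$ so that
$$[u,[v,w]]=(u,v)w-(u,w)v.$$
A trivalent tree $G$ with $s$ leaves defines the form $(D_G(f_1,\ldots,f_{s-1}),f_s)\in\mathcal I_s$. This is the usual $\mathfrak{sl}_2$ weight of the tree \cite{BN}, and by invariance it does not depend on which leaf is used as the root. We call it a \emph{tree form}.

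\begin{lemma}\label{treeforms}
The span of the tree forms contains $[\nu]$ for every admissible $\nu$ with $\nu_2>0$.
\end{lemma}

\begin{proof}
Substituting $x,y,z\in\s$ for the arguments of the tree forms in all possible ways spans a $GL_3$-module of polynomial functions on $\s^3$. By Schur--Weyl duality it suffices to find a highest weight vector of weight $\nu$ in this module. The functions
$$A=(x,x),\qquad B=(x,x)(y,y)-(x,y)^2,\qquad C=([x,y],z)$$
are highest weight vectors of weights $(2,0,0)$, $(2,2,0)$ and $(1,1,1)$. So we need to obtain $A^iB^jC^l$ whenever $j+l>0$.

Let $\mathcal L$ be the Lie algebra of $\s$-valued functions generated by $x,y,z$, and put $w=[x,y]$. Then $(w,x)=0$ and $(w,w)=-B$. Hence $(\operatorname{ad}w)^2x=-Bx$ and $(\operatorname{ad}x)^2w=Aw$. It follows that $B^jx\in\mathcal L$, that $B^jw=[B^jx,y]\in\mathcal L$, and then that $A^iB^jw\in\mathcal L$.

The alternating sum of the six products of $\operatorname{ad}x$, $\operatorname{ad}y$ and $\operatorname{ad}z$ defines an equivariant map $\Lambda^3\s\to\operatorname{End}(\s)$. It is therefore multiplication by a constant times $C$. Its trace is three times the Killing form of $[x,y]$ and $z$, so the constant is nonzero. Thus $A^iB^jC^lw\in\mathcal L$ for all $i,j,l\geq0$. Pairing this element with $z$ or with $w$ gives the required functions.
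\end{proof}

\begin{lemma}\label{wheel}
If $s\geq2$ is even and $f=x_1x_2$, then $w_s(f,\ldots,f)\neq0$.
\end{lemma}

\begin{proof}
Write $q_i=(a_i,b_i)$, so that $M_{ij}=\sgn(j-i)(a_ib_j-b_ia_j)$. We need the coefficient of $\prod a_ib_i$ in $\per M$. In the term of a permutation $\pi$, a cycle of length $l$ contributes
$$(1+(-1)^l)\prod\sgn(\pi(i)-i),$$
the product being over the cycle. Thus only permutations with all cycles of even length count.

Consider the cycles on a given set of size $l=2j$, each written with its least element first. The first step goes up and the last goes down. So the product of signs is $-(-1)^{d}$, where $d$ is the number of descents among the remaining $2j-1$ entries. By Euler's evaluation of the Eulerian polynomials at $-1$, the sum of $(-1)^d$ over all orderings of $2j-1$ entries is $(-1)^{j-1}t_j$, where $t_j>0$ is a tangent number. Hence each partition of $\{1,\ldots,s\}$ into sets of even size contributes $(-1)^{s/2}$ times a positive number.
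\end{proof}

\begin{proposition}\label{onto}
Let $s\geq2$. The span of the classes of trivalent graphs with one cycle, in $H_{2s}(\Gamma_{s+1,s})$, maps $\Sigma_s$-equivariantly onto $\mathcal I_s$. For $s\geq3$, the span of the classes of trivalent trees, in $H_{2s-4}(\Gamma_{s-2,s})$, contains $[\nu]$ for every admissible $\nu$ with $\nu_2>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{form}, pairing with the Prym classes maps the first span to $\mathcal I_s$. The map is equivariant, since the construction is natural in the leaves. The form $w_2$ is nonzero and invariant, so it is a multiple of $(\ ,\ )$. Graphs with $r=2$ therefore give all of the tree forms. By Lemma~\ref{treeforms}, the only summand which could be missing is the trivial module, when $s$ is even. The graph with $r=s$ gives a nonzero multiple of $w_s$, whose symmetrization is nonzero by Lemma~\ref{wheel}.

By Theorem~\ref{identities}, sending the class of a tree to its tree form gives a well defined linear map on the second span. It is equivariant, so Lemma~\ref{treeforms} applies.
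\end{proof}

Let $\mathbb S_\lambda$ denote the Schur functor of a Young diagram $\lambda$, and let $\nu'$ be the diagram whose columns have lengths $\nu_1,\nu_2,\nu_3$.

\begin{theorem}\label{twisted}
Let $n\geq3$ and let $\nu$ be an admissible partition.
\begin{itemize}
\item[1.] If $|\nu|=n-1$, then $H_{n-1}(\Out(F_n);\mathbb S_{\nu'}H)\neq0$.
\item[2.] If $|\nu|=n+2$ and $\nu_2>0$, then $H_{n-2}(\Out(F_n);\mathbb S_{\nu'}H)\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $s=|\nu|$. By Lemma~\ref{forget}, the classes in Proposition~\ref{onto} are killed by forgetting any leaf. They therefore lie in the summand $I=L$ of Lemma~\ref{split}. This summand is $H_d(\Out(F_n);H^{\otimes s})$, where $d=2s-s=n-1$ in the first case and $d=(2s-4)-s=n-2$ in the second. Taking account of the sign in the action of $\Sigma_s$, Schur--Weyl duality decomposes it as
$$\bigoplus_{|\lambda|=s}H_d(\Out(F_n);\mathbb S_{\lambda'}H)\otimes[\lambda],$$
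where $\lambda'$ is the transpose of $\lambda$. By Proposition~\ref{onto}, the module $[\nu]$ occurs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995).

\bibitem{BW} S. Brun and T. Willwacher, \emph{Graph homology computations}, arXiv:2307.12668.

\bibitem{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016), arXiv:1501.02351.

\bibitem{CKV} J. Conant, M. Kassabov and K. Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\Out(F_n)$ and $\Aut(F_n)$}, J. Topol. 6 (2013), arXiv:1107.4839.

\bibitem{CV1} J. Conant and K. Vogtmann, \emph{Infinitesimal operations on complexes of graphs}, Math. Ann. 327 (2003).

\bibitem{CV2} J. Conant and K. Vogtmann, \emph{Morita classes in the homology of automorphism groups of free groups}, Geom. Topol. 8 (2004), arXiv:math/0406389.

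\bibitem{Filippov} V. T. Filippov, \emph{$n$-Lie algebras}, Siberian Math. J. 26 (1985).

\bibitem{GW} R. Goodman and N. Wallach, \emph{Symmetry, Representations, and Invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{GVW} M. Grego, T. V\'{\i}tek and T. Willwacher, \emph{The homology of $\Out(F_8)$ and $\Aut(F_7)$}, arXiv:2609.30872.

\bibitem{GL} F. Grunewald and A. Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. 18 (2009).

\bibitem{Hain} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli, Vol. I, International Press, 2013.

\bibitem{Kawazumi} N. Kawazumi, \emph{Cohomological aspects of Magnus expansions}, arXiv:math/0505497.

\bibitem{K1} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

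\bibitem{K2} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994.

\bibitem{Morita} S. Morita, \emph{Structure of the mapping class groups of surfaces: a survey and a prospect}, Geom. Topol. Monogr. 2 (1999).

\bibitem{RW} O. Randal-Williams, \emph{Cohomology of automorphism groups of free groups with twisted coefficients}, arXiv:1604.01701.

\bibitem{Takhtajan} L. Takhtajan, \emph{On foundation of the generalized Nambu mechanics}, Comm. Math. Phys. 160 (1994).

\end{thebibliography}

\end{document}
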